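\documentclass[10pt,letterpaper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ph}{\varphi}
\newcommand{\stage}[1]{\smallskip\noindent\emph{#1.}}

\begin{document}

\title{\textbf{Asymptotically Optimal Sequences of\\ Simultaneous Flips in Plane Triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case number of simultaneous diagonal flips needed to pass between two plane triangulations is determined asymptotically. Let $\ph$ be the golden ratio. It is shown that $\log_\ph n+\Oh(\log n/\log\log n)$ simultaneous flips suffice for every pair of $n$-vertex triangulations, and that some pairs need at least $\log_\ph n-6$. Hence the optimal coefficient of $\log_2 n$ is $1/\log_2\ph\approx1.44$. The best previous bounds on this coefficient were $1$ and about $45.6$.\\[1ex]
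\textbf{keywords:} plane triangulation, simultaneous flip, flip distance, golden ratio, lattice
\end{abstract}

\section{Introduction}

In this paper a \emph{triangulation} is an unlabelled simple graph embedded in the sphere so that each face has three sides. The two faces at an edge $vw$ form a quadrilateral $vxwy$, and to \emph{flip} $vw$ is to replace it by $xy$ inside this quadrilateral. A \emph{simultaneous flip} does this to a set of edges at once. No two of the edges may lie on a common face, and the result must again be simple. Logarithms have base $2$ unless another base is shown, and $\ph=(1+\sqrt5)/2$.

Wagner \cite{Wagner} showed that individual flips connect all triangulations on $n$ vertices. The number of individual flips needed in the worst case is at most $5n-23$, by Cardinal et al.\ \cite{CHKTW}, and at least $\frac73n-34$, by Frati \cite{Frati}.

Simultaneous flips were studied for point sets by Galtier et al.\ \cite{GHNPU}, and in the present setting by Bose, Czyzowicz, Gao, Morin and Wood \cite{BCGMW}. The latter authors proved that about $327.1\log n$ simultaneous flips always suffice. They also observed that one simultaneous flip changes degrees and distances by at most a factor of two, which gives a lower bound of $\log n-\Oh(1)$. Kaykobad \cite{Kaykobad} reduced the upper bound to about $85.8\log n$, and then to about $45.6\log n$. To our knowledge these are the best bounds to date. Related questions on other surfaces, and the analogy between simultaneous moves and the Teichm\"uller metric, are treated by Rafi and Tao \cite{RT} and by Disarlo and Parlier \cite{DP}.

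Our main result is that the worst case is $(1+o(1))\log_\ph n\approx1.44\log n$. The upper bound in \cite{BCGMW} takes both triangulations to a common canonical form. We instead dismantle the first triangulation and assemble the second at the same time, in different parts of a lattice whose edges are being flipped throughout.

Section~\ref{sec:basics} collects tools for retriangulating discs. In Section~\ref{sec:lattice} we define two triangulations $H$ and $H'$ of a set of lattice points, and join them by $\log_\ph n+\Oh(1)$ simultaneous flips. Section~\ref{sec:outer} shows how to shrink a maximal outerplane graph by a factor of nearly $\ph$ per simultaneous flip. In Section~\ref{sec:tame} an arbitrary triangulation is brought, by $o(\log n)$ simultaneous flips, into agreement with $H$ outside two outerplane subgraphs. These results are combined in Section~\ref{sec:main} to prove the upper bound (Theorem~\ref{thm:upper}). The matching lower bound (Theorem~\ref{thm:lower}) is proved in Section~\ref{sec:lower}.

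\section{Basics}\label{sec:basics}

A \emph{step} is a simultaneous flip, possibly of no edges. Steps are reversible. Let $d(G,G')$ be the least number of steps that take $G$ to $G'$. In the proof of the upper bound, $n$ is assumed to be large.

A \emph{disc} of a triangulation is a closed disc bounded by a cycle. To \emph{retriangulate} a disc is to replace its interior while keeping the boundary cycle and the number of interior vertices. A \emph{polygon} is a disc with no interior vertex; thus it is a maximal outerplane graph. A \emph{diagonal} of a polygon is a pair of its vertices that are not consecutive on the boundary. When we speak of crossings we picture the polygon as convex. The \emph{dual tree} of a polygon has a node for each face, with two nodes adjacent if the faces share an edge. A \emph{fan} is a polygon whose faces all contain one vertex, the \emph{apex}.

We use the following results of Bose et al. Part (b) follows from their Lemmas 4.6 and 4.7, which reach the fan at any prescribed vertex.

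\begin{theorem}[\cite{BCGMW}]\label{thm:known}
\textup{(a)} Every triangulation is within one step of a Hamiltonian triangulation.\\
\textup{(b)} Any two maximal outerplane graphs with the same outer cycle, of length $m$, are joined by $\Oh(\log m)$ steps that flip only internal edges.
\end{theorem}

Part (b) applies to a polygon of a triangulation provided that no edge outside the polygon is one of its diagonals. The next two lemmas are slower but need no such assumption. The first adapts Wagner's method of making a vertex dominant.

\begin{lemma}\label{lem:disc}
Let $G$ and $G'$ be triangulations. Suppose that $G'$ is obtained from $G$ by retriangulating some discs with disjoint interiors, each having at least one interior vertex and at most $m$ faces. Then $d(G,G')=\Oh(m^2)$.
\end{lemma}

\begin{proof}
We bring each disc $Z$ to a standard form by $\Oh(m^2)$ individual flips, each of which creates an edge with an endpoint in the interior of $Z$. Such an edge cannot duplicate an edge outside $Z$, so all the discs can be processed at once. Doing this for both $G$ and $G'$ proves the lemma.

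Fix an interior vertex $p$ of $Z$, with neighbourhood $N(p)$. Suppose that some other vertex of $Z$ is not in $N(p)$. Then $Z$ has adjacent faces $uvw$ and $uvz$ with $u,v\in N(p)$, $w\in N(p)\cup\{p\}$ and $z\notin N(p)\cup\{p\}$. Flip $uv$. If $w=p$, then the degree of $p$ increases. Otherwise the triangle $puv$ separates $w$ from $z$. So $wz$ was not an edge, one of $w,z$ is interior to $Z$, and the number of edges of $Z$ within $N(p)$ decreases. After $\Oh(m^2)$ flips, $p$ is therefore adjacent to every other vertex of $Z$.

The edges from $p$ to the boundary now cut $Z$ into triangular pockets. Deleting $p$ from a nonempty pocket leaves a polygon, so the pocket contains an interior vertex $x\neq p$ of degree three. Such a vertex can be moved from a triangle $uvw$ to an adjacent face $uvz$ by flipping $uv$ and then $xw$. In this way move $x$ around $p$, crossing only edges at $p$, into a fixed pocket. Repeat until the other pockets are empty. Finally, flip the polygon in the fixed pocket into a fan at a fixed boundary vertex. This takes $\Oh(m^2)$ flips, and the result depends only on the boundary cycle and the number of interior vertices.
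\end{proof}

A \emph{shortcut} of a boundary path $x_0x_1\dots x_r$ of a polygon, where $r\geq3$, is one of the diagonals $x_0x_{r-1}$ and $x_1x_r$.

\begin{lemma}\label{lem:shortcut}
Let $Q$ be an $m$-vertex polygon of a triangulation. Given edge-disjoint boundary paths of $Q$, each with at least three edges, there are $\Oh(m)$ individual flips inside $Q$ after which $Q$ contains a shortcut of each path.
\end{lemma}

\begin{proof}
Call a diagonal \emph{forbidden} if it is an edge outside $Q$. Forbidden diagonals do not cross each other. Hence each path has a shortcut that is not forbidden. These shortcuts divide $Q$ into smaller polygons. Every set of non-crossing diagonals of a polygon misses some vertex, so each smaller polygon can be triangulated by a fan with no forbidden diagonal. This defines the target. Now choose a vertex $p$ of $Q$ on no forbidden diagonal. Both the given triangulation of $Q$ and the target reach the fan at $p$ by at most $m$ flips, each creating an edge at $p$.
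\end{proof}

\section{Lattice Triangulations}\label{sec:lattice}

The flips in this section are the classical periodic sequence of flips on the punctured torus \cite{FH}, lifted to the plane and restricted to a rectangle. Their relation to empty rectangles is an instance of Gu\'eritaud's construction \cite{Gueritaud}.

Let $\psi=-1/\ph$ and $\Lambda=\{(a+b\ph,\,a+b\psi):a,b\in\mathbb Z\}$. For $k\in\mathbb Z$ let $e_k=(\ph^k,\psi^k)$. Then $e_{k+2}=e_{k+1}+e_k$, and any two consecutive vectors $e_k$ form a basis of $\Lambda$. The maps $(x,y)\mapsto(\ph x,\psi y)$ and $(x,y)\mapsto(y,x)$ preserve $\Lambda$; they send $e_k$ to $e_{k+1}$ and to $\pm e_{-k}$ respectively. A \emph{box} is a closed axis-parallel rectangle. The \emph{width} and \emph{height} of a set are those of its bounding box.

\begin{lemma}\label{lem:boxes}
A box of area less than $1$ contains at most one point of $\Lambda$, and a box of area $a$ contains at most $a+1$. There is a constant $c_1$ such that every box of area at least $c_1$ has a point of $\Lambda$ in its interior.
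\end{lemma}

\begin{proof}
A nonzero point of $\Lambda$ satisfies $|xy|=|a^2+ab-b^2|\geq1$. This gives the first claim, and the second follows by subdividing the box. A power of the map $(x,y)\mapsto(\ph x,\psi y)$ takes any box to one of equal area and bounded aspect ratio. If the area is large, then this box contains a fundamental parallelogram of $\Lambda$ in its interior.
\end{proof}

A \emph{$k$-cell} is a parallelogram with vertices $p$, $p+e_{k+1}$, $p+e_{k+2}$, $p+e_{k+3}$, where $p\in\Lambda$. The $k$-cells tile the plane. Each has width $\ph^{k+3}$ and height $\ph^{-k}$. Its \emph{steep} diagonal $e_k$ joins its top and bottom vertices, and its \emph{flat} diagonal $e_{k+3}$ joins its left and right vertices. The steep diagonals cut the $k$-cells into \emph{$k$-triangles}, which are all the lattice triangles with sides $\pm e_k,\pm e_{k+1},\pm e_{k+2}$. A $k$-triangle has width $\ph^{k+2}$ and height $\ph^{-k}$. The flat diagonals cut the $k$-cells into the $(k+1)$-triangles. Thus each $k$-triangle is half of a $(k-1)$-cell, its \emph{birth cell}, and half of a $k$-cell, its \emph{death cell}.

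\begin{lemma}\label{lem:empty}
The bounding box of a cell has no point of $\Lambda$ in its interior.
\end{lemma}

\begin{proof}
By symmetry take $k=-1$ and $p=0$. Suppose that $0<a+b\ph<\ph^2$ and $\psi<a+b\psi<1$. Subtracting gives $b\in\{0,1\}$. If $b=0$ then $0<a<1$. If $b=1$ then $a\geq1$, so $a+b\ph\geq\ph^2$. Both are impossible.
\end{proof}

A box $R$ is \emph{admissible} if $V:=R\cap\Lambda$ has exactly $n-4$ points and the lines through the sides of $R$ avoid $\Lambda$. By Lemma~\ref{lem:boxes}, admissible boxes have area $\Theta(n)$, and there is one of height $1$. The \emph{spine} is the path through $V$ from left to right.

The \emph{upper triangle} of $p\in V$ is formed by $p$ and the first points of $V$ to its left and to its right that are higher than $p$. If there is no such point on one side, then the top corner of $R$ on that side is used. Cutting off the points of $V$ from lowest to highest shows that the upper triangles triangulate the polygon formed by the spine and the two top corners. \emph{Lower triangles} are defined symmetrically. Let $H=H(R)$ consist of the upper and lower triangles, the sides of $R$, and one edge outside $R$ that joins two opposite corners. (Either choice of this edge is allowed.) Then $H$ is an $n$-vertex triangulation. Define $H'$ in the same way with the two coordinates exchanged, and with the same edge outside $R$.

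\begin{lemma}\label{lem:flow}
Let $R$ be admissible with height $1$ and width $w$, and let $K=\lceil\log_\ph w\rceil$. There are triangulations $H=H_0,H_1,\dots,H_K=H'$ such that $H_{k+1}$ is obtained from $H_k$ by flipping the steep diagonal of every $k$-cell contained in $R$.
\end{lemma}

\begin{proof}
First consider the faces of $H$ inside $R$ that contain a corner of $R$. The \emph{staircase} of a corner consists of the points of $V$ that span an otherwise empty box with it. There is one face joining each corner to each two consecutive points of its staircase, and one face joining each side of $R$ to the nearest point of $V$. This description is symmetric in the coordinates. So $H$ and $H'$ have the same faces at the corners.

We claim that the other faces of $H$ are the $j$-triangles in $R$, over all $j$, whose birth cells are not in $R$. Let $p\in V$, and choose $k$ so that the distance from $p$ to the top of $R$ is between $\ph^{-k-1}$ and $\ph^{-k}$. Among the cells with bottom vertex $p$, the $k$-cell is the only one whose top vertex is above the top of $R$ while its left and right vertices are not. If its left and right vertices are in $R$, then by Lemma~\ref{lem:empty} its lower half is the upper triangle of $p$. If not, then by the same lemma the upper triangle of $p$ contains a corner. The same holds for lower triangles, which proves the claim. Exchanging coordinates, the faces of $H'$ without a corner are the $j$-triangles in $R$ whose death cells are not in $R$.

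Let $H_k$ consist of the faces at the corners, the $k$-triangles in $R$, the $j$-triangles in $R$ with $j>k$ whose birth cells are not in $R$, and the $j$-triangles in $R$ with $j<k$ whose death cells are not in $R$. No $j$-triangle fits in $R$ if $j\leq0$ or $j\geq K$. Thus $H_0=H$ and $H_K=H'$. Passing from $H_k$ to $H_{k+1}$ replaces the two $k$-triangles of each $k$-cell in $R$ by its two $(k+1)$-triangles, and changes nothing else. By induction each $H_k$ is a triangulation, drawn with straight edges inside $R$.
\end{proof}

For $0<\delta<\frac12$, the \emph{upper cap of depth $\delta$} is the union of the upper triangles of the points whose distance from the top of $R$ is at most $\delta$ times the height of $R$. It is a polygon of $H$ whose vertices are these points and the two top corners. If there are no such points, then it is a single edge. The \emph{lower cap} of $H$, and the \emph{left} and \emph{right caps} of $H'$, are defined symmetrically.

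\begin{lemma}\label{lem:caps}
There are integers $t_0\geq3$ and $c_2$ such that, for every admissible $R$, the two caps of $H$ of depth $\ph^{-t_0}$ have the following properties:\\
\textup{(a)} no edge outside a cap is a diagonal of that cap, and\\
\textup{(b)} any $c_2$ consecutive points of the spine include a vertex of each cap.
\end{lemma}

\begin{proof}
Let $R$ have height $h$. By Lemma~\ref{lem:boxes}, consecutive points of the spine are at most $c_1/h$ apart horizontally, and so at least $h/c_1$ apart vertically. Choose $t_0$ with $\ph^{-t_0}<1/c_1$. Then no cap contains two consecutive points of the spine.

Consider an edge joining two vertices of the upper cap. If it belongs to an upper triangle, then it lies in the cap, because the upper triangles form a polygon. Otherwise it belongs to a lower triangle, and every point of the spine between its ends is higher than both ends. This puts two consecutive points in the cap, a contradiction. The lower cap is symmetric, which proves (a). For (b), the part of $R$ between the first and last of $c_2$ consecutive points has area at least $c_2-1$. So it suffices that $\ph^{-t_0}(c_2-1)\geq c_1$.
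\end{proof}

\section{Outerplane Graphs}\label{sec:outer}

In this section a polygon is considered on its own, so that any set of internal edges, no two on a common face, can be flipped.

To \emph{halve} a fan with $m$ faces is to flip every second internal edge. This leaves a fan with $\lceil m/2\rceil$ faces between the same two outer edges at the apex, and every face that is cut off is adjacent to the new fan. Repeated halving \emph{collapses} the fan to one face in $\lceil\log m\rceil$ steps. Each vertex gains $\Oh(\log m)$ edges in the process.

A \emph{sleeve} is a polygon whose dual tree is a path. Simultaneous flips in sleeves were described as a rewriting system by da Fonseca, Feschet and Gerard \cite{FFG}. We need the following bound on how fast a sleeve can be shortened.

\begin{lemma}\label{lem:sleeve}
Let $N\geq D\geq2$. Consider a sleeve with at most $N$ faces, in which each vertex lies in at most $D$ faces. In $\log_\ph N+\Oh(\log D)$ steps it can be transformed into a polygon whose dual tree has diameter $\Oh(\log N)$.
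\end{lemma}

\begin{proof}
Every face except the first and last has one boundary edge, on one of the two sides of the sleeve. A maximal run of faces with their boundary edges on the same side is a fan with at most $D$ faces. Collapse all these fans. The resulting faces alternate between the two sides. Apart from at most three faces at the ends, they form a \emph{ladder}: a row of $q\leq N/2$ triangulated quadrilaterals, each with one edge on each side. All other faces are within dual distance $\Oh(\log D)$ of the ladder. It remains to treat the ladder, and we may assume $q\geq1$.

Fix a horizontal line $\ell$ that avoids $\Lambda$, and let $\sigma_k$ be the sequence of $k$-triangles met by $\ell$. If $\ell$ meets a $k$-cell, then it crosses the steep diagonal. So every second edge crossed by $\ell$ in $\sigma_0$ is a translate of $e_0$. These edges are pairwise disjoint, and hence they divide $\sigma_0$ into the quadrilaterals of a ladder. Two ladders of equal length differ by one step. We may therefore assume that our ladder is a stretch $S_0$ of $2q$ triangles of $\sigma_0$.

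Given a stretch $S_k$ of $\sigma_k$, flip the steep diagonal of each $k$-cell that has both halves in $S_k$. The new triangles that meet $\ell$ form a stretch $S_{k+1}$ of $\sigma_{k+1}$. Unless $S_{k+1}$ is empty, every other face now in the area of $S_k$ is adjacent to $S_{k+1}$. If $S_{k+1}$ is empty, then $S_k$ has at most two faces. Let $S_j$ be the last nonempty stretch. It lies within $S_0$, which has width at most $2q\ph^2$, and a $j$-triangle has width $\ph^{j+2}$. Thus $j\leq\log_\ph N$. After these $j$ steps every face of the ladder is within dual distance $j$ of $S_j$.
\end{proof}

Vertices of large degree will occur only in a restricted form. Suppose that the vertices of a polygon are ordered by height. A \emph{pendant fan} consists of faces $pv_1v_2,\dots,pv_{m-1}v_m$, where $m\geq2$, the vertices $p,v_1,\dots,v_m$ are consecutive on the boundary in either direction, and $p$ is the highest of them. The polygon is \emph{$D$-tame} if it has a family of pendant fans, no two sharing a face, such that each vertex lies in at most $D$ faces outside these fans. In an upper cap the order is given by $y$, and in a lower cap by $-y$, with the tie between the corners broken arbitrarily.

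\begin{lemma}\label{lem:epoch}
Let $Q$ be a $D$-tame polygon with at most $n$ vertices. Let $Q'$ be spanned by the vertices of $Q$ above some height, and suppose that at most $b$ vertices of $Q$ lie between consecutive vertices of $Q'$, where $2\leq b,D\leq n$. Then there are
\[\log_\ph b+\Oh(\log D+\log\log n)\]
steps after which every side of $Q'$ is an edge and $Q'$ is $\Oh(\log^2n)$-tame. The implied constants are absolute.
\end{lemma}

\begin{proof}
The \emph{gap} of a side of $Q'$ is the set of vertices of $Q$ that it cuts off. The \emph{core} is the polygon, possibly empty, that remains when the pendant fans are removed. We treat the core and the fans at the same time, and then insert the sides.

\stage{The core}
Root the dual tree of the core and partition it into heavy paths \cite{ST}, by joining each node to a child with the largest subtree. Every path in the tree meets $\Oh(\log n)$ heavy paths. Cut each heavy path into sleeves with $bD$ faces and at most one shorter sleeve. Apply Lemma~\ref{lem:sleeve} to all the sleeves at once. This takes $\log_\ph b+\Oh(\log D)$ steps.

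Each face crossed by a side of $Q'$ has a vertex in the gap of that side. So the core faces originally crossed by the side form a dual path with at most $bD$ nodes, which meets $\Oh(\log n)$ sleeves. The side now crosses $\Oh(\log n)$ faces in each of these sleeves, and none in the others. Hence it crosses $\Oh(\log^2n)$ core faces. For the same reason, each vertex now lies in $\Oh(\log^2n)$ core faces.

\stage{The fans}
Consider a pendant fan on $p,v_1,\dots,v_m$. If no $v_i$ is in $Q'$, then the fan lies outside $Q'$ and no side of $Q'$ crosses it. We ignore its faces from now on. Otherwise $p\in Q'$, since $p$ is highest. Let $u_1,\dots,u_r$ be the vertices $v_i$ in $Q'$, in order. Cut the fan along the edges $pu_i$ and collapse each part. This takes at most $\lceil\log(b+1)\rceil$ steps. The sides $pu_1,u_1u_2,\dots,u_{r-1}u_r$ of $Q'$ are now edges, and the faces $pu_iu_{i+1}$, if any, form a pendant fan of $Q'$. The only face here that a side of $Q'$ can still cross is $pu_rv_m$.

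Each vertex was in at most two pendant fans. So there is $X=\Oh(\log^2n)$ such that each side of $Q'$ now crosses at most $X$ edges, and each vertex of $Q'$ lies in at most $X$ faces outside the new pendant fans.

\stage{The sides}
Say that two gaps \emph{conflict} if an edge joins them. The conflict graph is a minor of an outerplanar graph, so it has a proper $3$-colouring. Process the colours in turn. Sides whose gaps do not conflict cross no common face, so they can be treated at the same time.

The faces crossed by a missing side $uu'$ form a polygon with $\Oh(X)$ vertices. By Theorem~\ref{thm:known}(b), in $\Oh(\log X)$ steps we can retriangulate it so that it contains $uu'$, and so that the part away from the gap is a fan at $u$. Each vertex of this fan other than $u$ and $u'$ loses at least one edge to the gap, and gains at most one edge, which goes to $u$. So its degree does not increase, no new conflict arises, and no other side of $Q'$ crosses more edges than before. The degrees of $u$ and $u'$ increase by $\Oh(X)$. The new pendant fans are not touched. After the three colours, $Q'$ is an $\Oh(X)$-tame polygon.
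\end{proof}

\section{Flipping into a Tame Triangulation}\label{sec:tame}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:tame}
Let $R$ be admissible. Every $n$-vertex triangulation $G$ is within $\Oh(\log n/\log\log n)$ steps of a triangulation that is obtained from $H(R)$ by retriangulating the two caps of depth $\ph^{-t_0}$, and in which both caps are $(\log n)$-tame.
\end{theorem}

The idea is to find a coarse map $M$ of $G$, and to draw the same map in a retriangulation of $H$, with matching numbers of vertices in corresponding places.

Let $M$ be a loopless plane multigraph whose faces are bounded by cycles. An \emph{$M$-triangulation} is a triangulation with a specified subgraph that is a subdivision of $M$, with the same embedding, such that every face of the subgraph has an interior vertex. The subdivided edges are called \emph{arcs}, and the faces of the subgraph are called \emph{regions}. The \emph{load} of an arc or region is its number of interior vertices.

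\begin{lemma}\label{lem:move}
Consider an $M$-triangulation whose regions have at most $m$ faces each. Each of the following can be done in $\Oh(m^2)$ steps.\\
\textup{(a)} Reach any other $M$-triangulation with the same loads.\\
\textup{(b)} Move any set of interior vertices, each from its region to an incident arc or from its arc to an incident region, provided that no arc or region with positive load gives up all its interior vertices.
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:disc} applied to the regions. For (b), choose in each region an interior vertex that does not move, its \emph{hub}. By (a), we may assume that each hub is adjacent to the whole boundary of its region, and that each vertex bound for an arc lies in a triangle formed by the hub and an edge of that arc. The ends of an arc and the two hubs beside it form a $4$-cycle, which bounds a disc containing the arc. These discs have disjoint interiors and at most $2m$ faces each. If an arc takes part in a move, then its disc has an interior vertex. Retriangulate the disc so that the arc has the required positive load, with all its vertices adjacent to both hubs, and with the required number of other vertices on each side. The result is simple, so Lemma~\ref{lem:disc} applies.
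\end{proof}

For the rest of this section let $s=\lceil(\log n)^{1/3}\rceil$. Note that $s^2=o(\log n/\log\log n)$.

\begin{lemma}\label{lem:frame}
Fix a positive integer $c_0$. Every $n$-vertex triangulation is within $\Oh(\log n/\log\log n)$ steps of an $M$-triangulation, for some $M$, in which every arc has load at least $c_0$, and every region has load $1$ and $\Oh(s)$ faces.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(a), we may assume that there is a Hamiltonian cycle. It bounds an inner and an outer polygon. Their dual trees have maximum degree at most three, so each polygon can be cut along edges, called \emph{cut edges}, into \emph{pieces} with between $s$ and $3s$ faces. Let $M$ be the union of the cycle and the cut edges, with the vertices of degree two suppressed. Each arc is a cut edge or a path of the cycle, and the pieces will become the regions.

Let $c=3c_0+1$. We first give every piece at least $c$ interior vertices. An arc is \emph{long} if it has at least $4c+4$ edges. A piece is \emph{rich} if it has a long arc on its boundary, and \emph{poor} otherwise.

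\stage{A supply forest}
A poor piece $P$ has at least $s/(4c+4)$ arcs. List the pieces on the other side of these arcs, in order around $P$. Consecutive terms differ, since each piece is bounded by a cycle and $M$ has minimum degree at least three. By planarity there is no subsequence of the form $\alpha\beta\alpha\beta$. Such a sequence on $q$ symbols has at most $2q-1$ terms \cite{DS}. Thus $P$ shares an edge with $\Omega(s)$ distinct pieces.

The adjacency graph of the pieces is planar, so it has an acyclic orientation with outdegrees at most five. Each poor piece has at least $5k$ in-neighbours, for some integer $k=\Omega(s)$. By Hall's theorem, each poor piece can be given $k$ of its in-neighbours as \emph{children}, so that no piece has two parents. This defines a forest whose leaves are the rich pieces. Let each poor piece keep only the two children with the smallest subtrees. Each of those subtrees has at most a $1/(k-1)$ fraction of the nodes of the parent's subtree. So the resulting binary forest has height $\Oh(\log n/\log s)$. For each parent and child in it, choose a common edge, called a \emph{port}.

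\stage{Preparing the pieces}
We request shortcuts of two kinds. A poor piece has two or three ports. Inside it we request a shortcut of each boundary path between consecutive ports that has at least three edges. Each rich piece selects one of its long arcs, and a subpath with $2c+2$ edges. The two pieces at a long arc use edge-disjoint subpaths. We request a shortcut of the subpath inside the piece on the \emph{other} side of the arc, which is also rich.

Two inner pieces have no common diagonal, and neither do two outer pieces. So Lemma~\ref{lem:shortcut} can be applied to all the inner pieces at once, and then to all the outer pieces. This meets every request in $\Oh(s)$ steps.

The ports of each poor piece now lie on a subpolygon with at most nine vertices. Reroute the long arcs along their shortcuts. This gives each rich piece $2c$ interior vertices, and does not affect the poor pieces or the ports. By Lemma~\ref{lem:disc}, in $\Oh(s^2)$ steps each rich piece with a parent can place $c$ of these vertices, a \emph{packet}, inside a triangle formed by its port and another interior vertex, with no other vertex in that triangle.

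\stage{Delivering the packets}
Let $G^-$ be the current triangulation with the packets deleted. A packet can be moved across an edge of $G^-$ in $\Oh(1)$ steps, by applying Lemma~\ref{lem:disc} to the two faces of $G^-$ at that edge. In round $i=1,2,\dots$, each poor piece of height $i$ in the binary forest takes a packet from each of its two children. It keeps one, and moves the other to the face at the port to its parent, if it has a parent. Different pieces of the same height use different faces, and each packet crosses $\Oh(1)$ edges per round. Thus all the rounds together take $\Oh(\log n/\log s)=\Oh(\log n/\log\log n)$ steps. We now have an $M$-triangulation in which each region has load $c$ or $2c$, and $\Oh(s)$ faces.

\stage{Loading the arcs}
The cut edges make the inner pieces into a tree, and likewise the outer pieces. Rooting these trees assigns each cut edge to a distinct incident region. Move $3c_0$ vertices from that region onto the cut edge. Next orient the Hamiltonian cycle. Each arc of the cycle starts at an end of some cut edge, and shares a region with at least one of the cut edges at that vertex. Move $c_0$ vertices from such a cut edge, through the shared region, onto the arc. Each cut edge is used at most once for each of its ends, so it retains at least $c_0$ vertices. Finally, move all but one of the interior vertices of each region onto incident arcs. Every load changes by $\Oh(1)$, so the regions always have $\Oh(s)$ faces. By Lemma~\ref{lem:move}(b) these moves take $\Oh(s^2)$ steps.
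\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Apply Lemma~\ref{lem:frame} with $c_0=6(6c_2+4)$ to obtain an $M$-triangulation $G_1$. We construct a triangulation $G_2$ of the required form with $d(G_1,G_2)=\Oh(s^2)$. In this proof the caps have depth $\ph^{-t_0}$.

\stage{A curve}
At each vertex $v$ of $M$ draw a small \emph{hook}: a simple curve that leaves $v$ inside a face and then winds around $v$, crossing each edge at $v$ once. For each edge of a spanning tree of $M$, join the hooks at its ends by a curve running beside that edge. These curves form a tree $T$ drawn in the sphere. The boundary $\gamma$ of a thin neighbourhood of $T$ is a simple closed curve. It crosses every edge of $M$ six times, three times near each end. The crossings nearest to $v$, one on each edge at $v$, are consecutive along $\gamma$. Call them the \emph{ring} of $v$. On the side of $\gamma$ that contains $T$, the drawing of $M$ consists of disjoint curves between crossings, together with a star joining each vertex to its ring. On the other side it consists only of disjoint curves between crossings. Number the crossings $z_1,z_2,\dots$ along $\gamma$, starting at the beginning of a ring.

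\stage{Blocks}
Let each region \emph{nominate} one of its arcs. Choose integers $m_i\geq6c_2+4$ so that, for each arc, the sum of $m_i$ over its six crossings is its load in $G_1$ plus its number of nominations. Then $\sum_im_i+|V(M)|=n$.

We distribute the vertices of $H$ by moving along $\gamma$ and the spine together. A crossing $z_i$ that is in no ring receives the next $m_i$ points of the spine as its \emph{block}. The ring of $v$ receives an interval $I_v$ consisting of the next $1+\sum m_i$ points, where the sum is over the ring. The highest point of $I_v$ is denoted by $p_v$, and the other points are divided in order into blocks of the sizes $m_i$. As the only exception, the block of $z_1$ consists of the four corners of $R$ and $m_1-4$ points of the spine, so the first interval is shorter by four. By Lemma~\ref{lem:caps}(b), each $p_v$ is a vertex of the upper cap.

\stage{Rungs}
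Each block contains $3c_2$ consecutive points of the spine. By Lemma~\ref{lem:caps}(b), the middle $c_2$ of them contain a \emph{rung}: a subpath of the spine with one end on each cap and no other vertex on a cap. Choose such a rung $\rho_i$ in the block of $z_i$. On the boundary of a cap, each end of a rung is separated by other vertices from the other rung ends and from the points $p_v$.

Removing the interiors of the caps from the sphere leaves an annulus $Y$. If a rung is extended vertically through the two caps, then it separates the earlier points of the spine from the later ones within $R$. Hence the rungs cross $Y$ in the cyclic order $\rho_1,\rho_2,\dots$, and each vertex in the block of $z_i$ lies on $\rho_i$ or in one of the two parts of $Y$ next to $\rho_i$.

\stage{Drawing $M$}
Take a homeomorphism of the sphere that maps a thin annulus around $\gamma$ to $Y$, the side containing $T$ to the upper cap, and the segment of $M$ through $z_i$ to $\rho_i$. We choose the direction in which $\gamma$ is numbered so that this map preserves orientation. The star of $v$ is mapped into the upper cap, with its leaves at the rung ends in $I_v$. Slide its centre to $p_v$. The parts of $M$ in the caps now determine distinct non-crossing diagonals. Use these as edges, join each $p_v$ to all the other vertices of the upper cap in $I_v$, and complete the triangulation of both caps arbitrarily. The result $G_2$ is simple by Lemma~\ref{lem:caps}(a), and it contains a subdivision of $M$ with branch vertices $p_v$.

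Each vertex in the block of $z_i$ is interior to the arc through $z_i$ or to one of the two regions beside that arc. Both regions contain vertices of the block. So $G_2$ is an $M$-triangulation. The blocks on the arcs of any one region have total size $\Oh(s)$, by the choice of the $m_i$. Hence each region of $G_2$ has $\Oh(s)$ faces.

In each region of $G_2$, retain one interior vertex from a block on its nominated arc, and move every other interior vertex to the arc of its own block. The resulting loads are exactly those of $G_1$. By Lemma~\ref{lem:move}, $d(G_1,G_2)=\Oh(s^2)$.

\stage{Tameness}
A vertex of $G_2$ other than the points $p_v$ lies in at most two regions, and so in $\Oh(s)$ faces. The edges from $p_v$ to the vertices of the upper cap in $I_v$ form at most two pendant fans, since $p_v$ is highest in $I_v$. These fans include the first edge of every arc at $p_v$. So the other faces of the cap at $p_v$ all lie in one region. Both caps are therefore $\Oh(s)$-tame, and hence $(\log n)$-tame.
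\end{proof}

\section{Simultaneous Flips Between Two Triangulations}\label{sec:main}

We can now prove the upper bound.

\begin{theorem}\label{thm:upper}
For all triangulations $G$ and $G'$ on $n$ vertices,
\[d(G,G')\leq\log_\ph n+\Oh\Bigl(\frac{\log n}{\log\log n}\Bigr).\]
\end{theorem}

We go from $G$ to $H$, from $H$ to $H'$, and from $H'$ to $G'$. Each of the three transformations takes about $\log_\ph n$ steps. The next lemma confines the first one to caps that shrink by a factor of $\ph$ per step, and this allows all three to run concurrently.

\begin{lemma}\label{lem:shrink}
Let $R$ be admissible and let $G$ be an $n$-vertex triangulation. There are triangulations $A_3,A_4,\dots$ with $d(G,A_3)=\Oh(\log n/\log\log n)$ such that, for every $t\geq3$:\\
\textup{(a)} $A_t$ is obtained from $H(R)$ by retriangulating the two caps of depth $\ph^{-t}$, and\\
\textup{(b)} $A_{t+1}$ is obtained from $A_t$ by one step that flips only edges internal to these caps.
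\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:tame}, and count time from the resulting triangulation. By Lemma~\ref{lem:caps}(a), its two caps can be treated as separate polygons. We describe the upper one; the lower one is processed in the same way at the same time.

Let $r=\lceil\sqrt{\log n}\,\rceil$, and let $Q_j$ be the upper cap of depth $\ph^{-t_0-jr}$. By Lemma~\ref{lem:boxes}, there is $J=\Oh(\sqrt{\log n})$ such that $Q_J$ has at most three vertices. Consider the box between two horizontally consecutive vertices of $Q_{j+1}$, reaching from the top of $R$ to the depth of $Q_{j+1}$. It has no lattice point in its interior, so its area is less than $c_1$. Extending it to the depth of $Q_j$ multiplies the area by $\ph^r$. Hence $\Oh(\ph^r)$ vertices of $Q_j$ lie between consecutive vertices of $Q_{j+1}$.

For $j=0,\dots,J-1$ in turn, apply Lemma~\ref{lem:epoch} to $Q_j$ and $Q_{j+1}$, with $b=\Oh(\ph^r)$ and $D=\Oh(\log^2n)$. (If $Q_{j+1}$ is a single edge, then there is nothing to do.) Each application takes $r+\Oh(\log\log n)$ steps. It leaves the area between $Q_j$ and $Q_{j+1}$ divided into polygons with $\Oh(\ph^r)$ vertices, and these are also polygons of $H$. By Theorem~\ref{thm:known}(b), they can be given their triangulations in $H$ in $\Oh(r)$ further steps. We perform these steps while the later applications of Lemma~\ref{lem:epoch} proceed inside $Q_{j+1}$.

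It follows that there is an integer $L=\Oh(r+J\log\log n)$ such that, from time $jr+L$ on, the triangulation agrees with $H$ outside $Q_j$ and its lower counterpart, and only edges internal to these caps are flipped. From time $Jr+L$ on it equals $H$, and we use empty steps. Let $A_t$ be the triangulation at time $t+r+L$. Taking $j=\min\{J,\lceil t/r\rceil\}$ gives (a) and (b). Finally, $r+L=\Oh(\sqrt{\log n}\log\log n)$, which is within the claimed bound on $d(G,A_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $R$ be admissible with height $1$ and width $w$. Let $H_0,\dots,H_K$ be as in Lemma~\ref{lem:flow}. Since $w=\Theta(n)$, we have $K=\log_\ph n+\Oh(1)$. Apply Lemma~\ref{lem:shrink} to $G$ to obtain $A_3,A_4,\dots$. Apply it to $G'$, with the coordinates exchanged, to obtain $B_3,B_4,\dots$. Thus $B_t$ is obtained from $H'$ by retriangulating the left and right caps of depth $\ph^{-t}$.

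For $0\leq k\leq K$, the \emph{$k$-caps} are the upper and lower caps of depth $\ph^{-k-3}$ and the left and right caps of depth $\ph^{-(K-k+3)}$. The former have height at most $\ph^{-k-3}$, and the latter have width at most $\ph^{k-3}$. We make three observations.

(1) The step from $H_j$ to $H_{j+1}$ removes only faces of height $\ph^{-j}$, and creates only faces of width $\ph^{j+3}$. So the upper and lower $k$-caps are untouched from $H_0$ to $H_{\min\{k+1,K\}}$, and the left and right $k$-caps are untouched from $H_{\max\{k-1,0\}}$ to $H_K$. In particular all four $k$-caps are polygons of $H_k$, or single edges.

(2) Opposite caps are disjoint. The strips of $R$ that define the upper $k$-cap and the left $k$-cap or $(k+1)$-cap meet in a box of area at most $\ph^{-5}$. By Lemma~\ref{lem:boxes}, these two caps share only a corner of $R$ and at most one lattice point. Such a point is the leftmost lattice point of the upper cap and the highest lattice point of the left cap, so it is next to the corner on both boundaries. Hence the two caps have no common face and no common diagonal. The same holds at the other corners.

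(3) An edge of $H_k$ that is not in $H$ is the flat diagonal of a $j$-cell with $j<k$. Its height is at least $\ph^{-k-2}$, so it is not a diagonal of the upper or lower $k$-cap. An edge of $H_k$ that is not in $H'$ is the steep diagonal of a $j$-cell with $j\geq k$. Its width is at least $\ph^k$, so it is not a diagonal of the left or right $k$-cap.

Let $X_k$ be obtained from $H_k$ by triangulating the upper and lower $k$-caps as in $A_{k+3}$, and the left and right $k$-caps as in $B_{K-k+3}$. This is well defined by (1) and (2). We check that $X_k$ is simple. Edges internal to different caps are not parallel, by (2). Suppose that an edge internal to the upper cap is parallel to an edge $e$ of $H_k$ outside that cap. By (3), $e$ is in $H$. Then both edges are in $A_{k+3}$, which is impossible. The other three caps are treated in the same way.

For $k<K$, we pass from $X_k$ to $X_{k+1}$ by performing three steps together: from $A_{k+3}$ to $A_{k+4}$, from $H_k$ to $H_{k+1}$, and from $B_{K-k+3}$ to $B_{K-k+2}$. The first takes place inside the upper and lower $k$-caps. The third takes place inside the left and right $(k+1)$-caps. By (1), the second takes place outside all these caps. By (2), no two flipped edges lie on a common face. Since $X_{k+1}$ is simple, this is a single step.

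The left and right $0$-caps and the upper and lower $K$-caps lie in boxes of area less than $1$. Each has at most three vertices, and so has only one triangulation. Therefore $X_0=A_3$ and $X_K=B_3$, and
\[d(G,G')\leq d(G,A_3)+K+d(B_3,G')=\log_\ph n+\Oh(\log n/\log\log n).\qedhere\]
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

As in \cite{BCGMW}, we compare a triangulation of large diameter with one of small diameter. Although one step can halve a distance, this rate cannot be sustained.

\begin{lemma}\label{lem:fibonacci}
Let $G_0,G_1,\dots$ be triangulations on a common vertex set, each obtained from the previous one by a step. The ends of every edge of $G_k$ are at distance at most $\ph^{k+1}$ in $G_0$.
\end{lemma}

\begin{proof}
We use induction on $k$. The cases $k\leq1$ hold since $1<\ph$ and $2<\ph^2$. For $k\geq2$ it suffices to consider an edge $uv$ created in step $k$, by flipping $xy$ say. Each face of $G_{k-1}$ has at most one edge created in step $k-1$. Since $uxy$ and $vxy$ are such faces, one of the paths $uxv$ and $uyv$ contains an edge of $G_{k-2}$. By induction, the distance between $u$ and $v$ in $G_0$ is at most $\ph^k+\ph^{k-1}=\ph^{k+1}$.
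\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\geq4$ there are $n$-vertex triangulations $G$ and $G'$ with $d(G,G')\geq\log_\ph n-6$.
\end{theorem}

\begin{proof}
Let $G$ have vertices $v_1,\dots,v_n$, with $v_i$ adjacent to $v_j$ when $1\leq|i-j|\leq3$. It is a triangulation, built by inserting each $v_i$ into the face $v_{i-3}v_{i-2}v_{i-1}$, and its diameter is at least $(n-1)/3$. Let $G'$ be a triangulation with a vertex adjacent to all others. If $k$ steps take $G$ to $G'$, then Lemma~\ref{lem:fibonacci} gives $(n-1)/3\leq2\ph^{k+1}$. Hence $k\geq\log_\ph n-6$.
\end{proof}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the largest distance between two $n$-vertex triangulations is $(1+o(1))\log_\ph n$. We do not know whether it is $\log_\ph n+\Oh(1)$. Our sequences also flip on the order of $n\log n$ edges in total, whereas the longer sequences in \cite{BCGMW} flip only $\Oh(n)$. It would be interesting to know the best coefficient of $\log n$ that is compatible with a linear total.

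\begin{thebibliography}{99}

\bibitem{BCGMW}
\textsc{P. Bose, J. Czyzowicz, Z. Gao, P. Morin, and D. R. Wood}.
Simultaneous diagonal flips in plane triangulations.
\emph{J. Graph Theory}, 54(4):307--330, 2007. arXiv:math/0509478.

\bibitem{CHKTW}
\textsc{J. Cardinal, M. Hoffmann, V. Kusters, C. D. T\'oth, and M. Wettstein}.
Arc diagrams, flip distances, and Hamiltonian triangulations.
arXiv:1611.02541, 2016.

\bibitem{DS}
\textsc{H. Davenport and A. Schinzel}.
A combinatorial problem connected with differential equations.
\emph{Amer. J. Math.}, 87:684--694, 1965.

\bibitem{DP}
\textsc{V. Disarlo and H. Parlier}.
Simultaneous flips on triangulated surfaces.
arXiv:1509.04029, 2015.

\bibitem{FH}
\textsc{W. Floyd and A. Hatcher}.
Incompressible surfaces in punctured-torus bundles.
\emph{Topology Appl.}, 13:263--282, 1982.

\bibitem{FFG}
\textsc{G. D. da Fonseca, F. Feschet, and Y. Gerard}.
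Shadoks approach to parallel reconfiguration of triangulations.
arXiv:2603.21293, 2026.

\bibitem{Frati}
\textsc{F. Frati}.
A lower bound on the diameter of the flip graph.
arXiv:1508.03473, 2015.

\bibitem{GHNPU}
\textsc{J. Galtier, F. Hurtado, M. Noy, S. P\'erennes, and J. Urrutia}.
Simultaneous edge flipping in triangulations.
\emph{Internat. J. Comput. Geom. Appl.}, 13(2):113--133, 2003.

\bibitem{Gueritaud}
\textsc{F. Gu\'eritaud}.
Veering triangulations and Cannon--Thurston maps.
arXiv:1506.03387, 2015.

\bibitem{Kaykobad}
\textsc{M. T. Kaykobad}.
\emph{Transforming Plane Triangulations by Simultaneous Diagonal Flips}.
Master's thesis, University of Ottawa, 2020.

\bibitem{RT}
\textsc{K. Rafi and J. Tao}.
Diameter of the thick part of moduli space and simultaneous Whitehead moves.
arXiv:1108.4150, 2011.

\bibitem{ST}
\textsc{D. D. Sleator and R. E. Tarjan}.
A data structure for dynamic trees.
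\emph{J. Comput. System Sci.}, 26(3):362--391, 1983.

\bibitem{Wagner}
\textsc{K. Wagner}.
Bemerkungen zum Vierfarbenproblem.
\emph{Jber. Deutsch. Math.-Verein.}, 46:26--32, 1936.

\end{thebibliography}

\end{document}
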